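\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\title[Intersection cohomology of varieties of complexes]
{A short geometric proof of the Fang--Reineke formula
for varieties of complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fang and Reineke computed the local intersection cohomology of the
irreducible components of varieties of complexes by constructing elements
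of Lusztig's canonical basis. We obtain their formula directly from two
small maps and one Fourier transform. The proof uses no quantum groups,
no decomposition theorem, no weights and no $q$-binomial summation
identities. Over $\mathbb C$ it works with coefficients in any field.
\end{abstract}

\maketitle

\section{Introduction}

Let $V_1,\dots,V_n$ be vector spaces of dimensions $d_1,\dots,d_n$ over an
algebraically closed field $\Bbbk$. The variety of complexes is
\[
\Com=\Bigl\{f\in\bigoplus_{i=1}^{n-1}\Hom(V_i,V_{i+1}) \;:\;
f_{i+1}f_i=0\text{ for all }i\Bigr\}.
\]
Put $V_0=V_{n+1}=0$. Tuples indexed by $1,\dots,n-1$ are extended by zero
at the indices $0$ and $n$. The orbits of $G=\prod\GL(V_i)$ on $\Com$ are
the sets $\cO(r)=\{f\in \Com:\rk f_i=r_i\text{ for all }i\}$, for those
$r\in\mathbb Z_{\ge0}^{n-1}$ such that all the numbers
\[
h_i=d_i-r_{i-1}-r_i\qquad(1\le i\le n)
\]
are nonnegative. Write $X(r)=\overline{\cO(r)}$ and
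$\Omega=\{i:h_i\neq0\}$.

We work in either of two settings.
\begin{enumerate}
\item[(a)] $\operatorname{char}\Bbbk>0$, with \'etale sheaves and
coefficients $\Lambda=\overline{\mathbb Q}_\ell$, where
$\ell\ne\operatorname{char}\Bbbk$.
\item[(b)] $\Bbbk=\mathbb C$, with the classical topology and coefficients
in any field $\Lambda$.
\end{enumerate}
The varieties are defined over $\mathbb Q$, so by the usual comparison
theorems (b) also covers $\ell$-adic cohomology over any $\Bbbk$ of
characteristic zero. Sheaf functors are derived and Tate twists are
ignored. The intersection complex $\IC_X$ of an irreducible variety $X$ is
normalized to be $\Lambda$, in degree $0$, on the smooth locus.

Let $\binom{m}{t}_q$ be the Gaussian binomial coefficient. It is the
Poincar\'e polynomial of the Grassmannian $\Gr_t(\Bbbk^m)$, with $q$ in
cohomological degree $2$, and has degree $t(m-t)$. Put
\[
P_h(\alpha,\beta)=\sum_{t=0}^{\min(\alpha,\beta)}
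q^{t(h+t)}\binom{\alpha}{t}_q\binom{\beta}{t}_q .
\]

\begin{theorem}\label{main}
Suppose that $\Omega$ contains no two consecutive integers. Then $X(r)$ is
an irreducible component of $\Com$. For $0\le k\le r$ and $f\in\cO(r-k)$,
the stalk of $\IC_{X(r)}$ at $f$ vanishes in odd degrees, and
\begin{equation}\label{formula}
\sum_m\dim\cH^{2m}_f(\IC_{X(r)})\,q^m
=\prod_{i\in\Omega}P_{h_i}(k_{i-1},k_i)\;
\prod_{j\notin\Omega}\binom{k_{j-1}+k_j}{k_j}_q .
\end{equation}
\end{theorem}

\subsection*{Previous work}
For coefficients of characteristic zero, this is the main theorem of Fang
and Reineke \cite[Theorem 5.1]{FR}, who state it with the first product
multiplied out. Fang, Kus and Reineke \cite{FKS} apply it to decomposition
numbers for quantum affine $\mathfrak{sl}_2$. The only earlier proof I know
is the original one. Following ideas of Xi \cite{Xi}, it writes down a
candidate element of the canonical basis as a product involving alternating
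sums, expands it in a PBW basis, transforms the coefficients by a
$q$-binomial identity, and bounds their degrees. It then applies Lusztig's
theorem \cite{Lu1} identifying these coefficients with local intersection
cohomology, which rests on the theory of weights.

\subsection*{What is new}
We give a direct proof in two steps.
\begin{enumerate}
\item For three-term complexes, the intersection complex is the Fourier
transform of that of a determinantal variety. Each summand of $P_h$ then
appears as the cohomology of one stratum in the fibre of an explicit map
(Section~\ref{three}).
\item Cutting a complex at the vertices outside $\Omega$ reduces the
general case to the three-term case. Each cut contributes one Grassmannian
to the second product in \eqref{formula} (Section~\ref{general}).
\end{enumerate}
No candidate answer has to be guessed, and the formula appears term by term
in its final form. The proof also shows that \eqref{formula} holds over
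$\mathbb C$ for coefficient fields of positive characteristic, which
\cite{FR} does not cover.

The tools are classical. Small maps are due to Goresky and MacPherson
\cite{GM}. The small resolution of a determinantal variety is a special
case of Zelevinsky's resolutions \cite{Ze}. Inserting subspaces between the
images and kernels of a complex goes back to Kempf \cite{Ke}. Reversing
arrows of a quiver by a Fourier transform is an idea of Lusztig
\cite[Chapter 10]{Lu2}; see also \cite{AKM}.

\section{Standard facts}

\subsection{Orbit closures}
For any orbit $\cO(r)$, consider the complexes $f$ together with subspaces
$W_j\subset V_j$ such that
\begin{equation}\label{W}
\im f_{j-1}\subset W_j\subset\ker f_j,\qquad \dim W_j=r_{j-1},
\end{equation}
for all $j$. They form a vector bundle, with fibre
$\bigoplus\Hom(V_j/W_j,W_{j+1})$, over a product of Grassmannians. This
bundle maps onto the closed set
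$\{f\in\Com:\rk f_i\le r_i\text{ for all }i\}$, bijectively over the open
subset $\cO(r)$. So this closed set is irreducible and equals $X(r)$, and
\[
\dim\cO(r)=\sum_i r_i(d_i+d_{i+1}-r_{i-1}-r_i).
\]
The derivative of this quadratic function with respect to $r_i$ is
$h_i+h_{i+1}$. Hence $\cO(r-k)$ has codimension
\begin{equation}\label{codim}
c(k)=\sum_{i=1}^n\bigl(h_i(k_{i-1}+k_i)+k_{i-1}k_i+k_i^2\bigr)
\end{equation}
in $X(r)$.

\subsection{Small maps}\label{small}
\emph{Let $Y$ be irreducible and let $\pi:Y\to X(r)$ be proper and an
isomorphism over $\cO(r)$. Suppose that $H^m(\pi^{-1}(f),\IC_Y)=0$ whenever
$k\ne0$, $f\in\cO(r-k)$ and $m\ge c(k)$. Then
$\pi_*\IC_Y\cong\IC_{X(r)}$.}

Indeed, $\pi_*\IC_Y[\dim Y]$ is Verdier self-dual, and it is constant of
rank one on $\cO(r)$. By proper base change, the hypothesis is the support
condition for an intersection complex. These properties characterize
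$\IC_{X(r)}[\dim Y]$; see \cite{GM} or \cite[\S2.1]{BBD}.

\subsection{The Fourier transform}\label{fourier}
Let $\cL$ be the following sheaf on $\mathbb A^1$. In setting (a), it is
the Artin--Schreier sheaf of a nontrivial additive character. In setting
(b), it is the constant sheaf on the closed half-plane
$\operatorname{Re}z\le0$, extended by zero. In both cases
$\cL_0=\Lambda$ and $H^*_c(\mathbb A^1,\cL)=0$.

Let $g:N\to\Gamma$ be a vector bundle of rank $m$, and let $w$ be a
function on $N$ that is linear on the fibres. Let $\Gamma'\subset\Gamma$ be
the closed set of points over which $w$ vanishes identically. Then
\begin{equation}\label{orth}
H^*_c(N,w^*\cL)\cong H_c^{*-2m}(\Gamma',\Lambda),
\end{equation}
because $g_!w^*\cL$ has zero stalks outside $\Gamma'$, while $w^*\cL$ is
constant on $g^{-1}(\Gamma')$.

For vector spaces $M$ and $U$, the Fourier transform along $U$ of a complex
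$\cF$ on $M\times U$ is the complex
\[
\widehat{\cF}=(\mathrm{pr}_{13})_!\bigl(\mathrm{pr}_{12}^*\cF\otimes
w^*\cL\bigr)
\]
on $M\times U^*$. Here the projections are those of $M\times U\times U^*$,
and $w$ is the pairing of $U$ with $U^*$. We use one theorem about it.

\emph{If $\cF$ is a shift of a simple perverse sheaf, and is equivariant
under scaling of $U$, then $\widehat\cF$ is a shift of a simple perverse
sheaf.}

This holds because $\cF\mapsto\widehat\cF[\dim U]$ is an equivalence
between categories of perverse sheaves (conic ones in setting (b)). See
\cite[\S1.3.2]{La} for (a), and
\cite[Theorem 3.7.9 and Proposition 10.3.18]{KS} for (b).

\section{Three-term complexes}\label{three}

Let $E,V,F$ be vector spaces of dimensions $a$, $a+b+h$, $b$, where
$a,b,h\ge0$. Let
\[
Z=\{(A,B)\in\Hom(E,V)\times\Hom(V,F):BA=0\}.
\]
This is the variety $X(r)$ for $n=3$ and $r=(a,b)$, so it is irreducible.

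\begin{proposition}\label{prop}
The stalk of $\IC_Z$ at $(A,B)$ vanishes in odd degrees and has
Poincar\'e polynomial $P_h(\dim\ker A,\dim\coker B)$.
\end{proposition}

\begin{proof}
\emph{Step 1: reverse the second arrow.}
Let $D$ be the variety of linear maps $(A,C):E\oplus F\to V$ of rank at
most $a$. Its usual resolution $\rho:\widetilde D\to D$ is given by
\[
\widetilde D=\{(A,C,L):L\in\Gr_b(E\oplus F),\ L\subset\ker(A,C)\},
\]
a vector bundle over $\Gr_b(E\oplus F)$. For $j>0$, the fibre of $\rho$
over a map of rank $a-j$ is $\Gr_b(\Bbbk^{b+j})$, of dimension $bj$. By
\eqref{codim} with $n=2$, these maps have codimension $j(2b+h+j)>2bj$ in
$D$. So $\rho_*\Lambda=\IC_D$ by \S\ref{small}.

The variety $D$ is stable under scaling of $C$. Let $K$ be the Fourier
transform of $\IC_D$ in the variable $C$, for the pairing $w=\tr(BC)$. By
\S\ref{fourier}, $K$ is a shift of a simple perverse sheaf on
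$\Hom(E,V)\times\Hom(V,F)$. By base change and the projection formula,
\[
K=p_!\,w^*\cL,\qquad
p:\widetilde D\times\Hom(V,F)\to\Hom(E,V)\times\Hom(V,F),
\]
where $p$ forgets $C$ and $L$.

\smallskip
\emph{Step 2: compute the stalks of $K$.}
Fix any pair $(A,B)$. The stalk of $K$ there is $H^*_c(N,w^*\cL)$, where
$N=\{(C,L):L\subset\ker(A,C)\}$. Stratify $N$ by the loci $N_t$ on which
$\dim(L\cap E)=t$.

To give $L\in\Gr_b(E\oplus F)$ with $\dim(L\cap E)=t$ is to give the
subspace $S=L\cap E$, the projection $T\subset F$ of $L$, which has
codimension $t$, and the linear map $\lambda:T\to E/S$ whose graph is
$L/S$. The condition $L\subset\ker(A,C)$ becomes
\[
S\subset\ker A,\qquad C|_T=-A\lambda .
\]
Given such $S$ and $T$, we may choose $\lambda$ freely and then extend
$C|_T$ freely to $F$. Thus $N_t$ is a vector bundle over
$\Gr_t(\ker A)\times\Gr_{b-t}(F)$, of rank
\[
(a-t)(b-t)+t(a+b+h)=ab+t(h+t).
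\]

The function $w=\tr(BC)$ is linear on the fibre over $(S,T)$. On this
fibre, $C$ runs through all maps with $C(T)\subset\im A$, that is, through
the subspace
\[
\Hom(F,\im A)+\Hom(F/T,V)\subset\Hom(F,V).
\]
Now $w$ vanishes on the first summand exactly when $BA=0$, and on the
second exactly when $\im B\subset T$. So by \eqref{orth},
$H^*_c(N_t,w^*\cL)=0$ if $BA\ne0$. If $BA=0$, put $\alpha=\dim\ker A$ and
$\beta=\dim\coker B$. Then \eqref{orth} gives
\[
H_c^{*+2ab}(N_t,w^*\cL)\cong
H^{*-2t(h+t)}\bigl(\Gr_t(\ker A)\times\Gr_{\beta-t}(\coker B)\bigr).
\]
These groups lie in even degrees, so the long exact sequences of the
stratification break into short exact sequences. Hence $K[2ab]$ has support
$Z$, and its stalk at $(A,B)\in Z$ lies in even degrees and has Poincar\'e
polynomial $P_h(\alpha,\beta)$.

\smallskip
\emph{Step 3: identify $K$.}
Over the dense open subset $Z^\circ\subset Z$ where $A$ is injective, only
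$t=0$ occurs. So $p^{-1}(Z^\circ)=Z^\circ\times\Hom(F,E)$, and on this set
$w=-\tr(BA\lambda)=0$. Therefore $K[2ab]|_{Z^\circ}=\Lambda$. Since $K$ is
a shift of a simple perverse sheaf with support $Z$, it follows that
$K[2ab]\cong\IC_Z$.
\end{proof}

\begin{example}
For $a=b=1$, the variety $Z$ is a quadric cone in $\Bbbk^{2h+4}$, and we
recover the familiar stalk $1+q^{h+1}$ at its vertex. For $h>0$ this is not
the Poincar\'e polynomial of a projective variety. So $Z$ has no small
projective resolution, although its Fourier partner $D$ does.
\end{example}

\section{Proof of Theorem \ref{main}}\label{general}

Increasing $r_i$ decreases both $h_i$ and $h_{i+1}$, and by hypothesis one
of these is already zero. So $r$ is maximal among the rank vectors of
complexes, and $X=X(r)$ is an irreducible component of $\Com$.

\smallskip
\emph{Step 1: cut the complex.}
Let $Y$ be the variety of complexes $f$ together with subspaces $W_j$
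satisfying \eqref{W}, now only for $j\notin\Omega$. For these $j$ we have
$\dim V_j/W_j=r_j$. Put $W_0=W_{n+1}=0$. No two elements of $\Omega$ are
adjacent. Therefore, once the $W_j$ are fixed, $f$ amounts to the following
independent data:
\begin{itemize}
\item for each pair $j,j+1\notin\Omega$, an arbitrary map
$V_j/W_j\to W_{j+1}$;
\item for each $i\in\Omega$, a three-term complex
$V_{i-1}/W_{i-1}\xrightarrow{A_i}V_i\xrightarrow{B_i}W_{i+1}$.
\end{itemize}
The three-term complexes at $i$ form the variety $Z_i$ of
Section~\ref{three} with $(a,b,h)=(r_{i-1},r_i,h_i)$. So $Y$ is a Zariski
locally trivial bundle over a product of Grassmannians, and its fibre is
the product of a vector space with $\prod_{i\in\Omega}Z_i$. In particular,
$Y$ is irreducible, and $\IC_Y$ is locally the external product of a
constant sheaf with the $\IC_{Z_i}$.

Each $f_i$ factors through a space of dimension $r_i$. Forgetting the $W_j$
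therefore gives a proper map $\pi:Y\to X$. It is an isomorphism over
$\cO(r)$, where $W_j=\im f_{j-1}$.

\smallskip
\emph{Step 2: compute the stalks of $\pi_*\IC_Y$.}
Let $f\in\cO(r-k)$. For $j\notin\Omega$, the homology
$H_j=\ker f_j/\im f_{j-1}$ has dimension $k_{j-1}+k_j$, and
\[
\pi^{-1}(f)=\prod_{j\notin\Omega}\Gr_{k_{j-1}}(H_j).
\]
At every point of this fibre, $\dim\ker A_i=k_{i-1}$ and
$\dim\coker B_i=k_i$. By Proposition~\ref{prop}, the stalk of $\IC_Y$ at
such a point lies in even degrees and has Poincar\'e polynomial
$\prod_{i\in\Omega}P_{h_i}(k_{i-1},k_i)$.

Splitting $f$ into its homology and an exact complex embeds
$\prod_{j\notin\Omega}\GL(H_j)$ in the stabilizer of $f$. This group acts
transitively on $\pi^{-1}(f)$, with connected stabilizers. The
$G$-equivariant sheaves $\cH^m(\IC_Y)$ are therefore constant on
$\pi^{-1}(f)$. Hence the spectral sequence
\[
H^l\bigl(\pi^{-1}(f),\cH^m(\IC_Y)\bigr)\Longrightarrow
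H^{l+m}(\pi^{-1}(f),\IC_Y)
\]
is concentrated in even $l$ and $m$, and degenerates. So the stalk of
$\pi_*\IC_Y$ at $f$ lies in even degrees, and its Poincar\'e polynomial is
the right-hand side $R$ of \eqref{formula}.

\smallskip
\emph{Step 3: check smallness.}
Since $t\le\min(\alpha,\beta)$, the $t$-th summand of $P_h(\alpha,\beta)$
has degree
\[
\alpha\beta+ht-(\alpha-t)(\beta-t)\le\alpha\beta+\tfrac12h(\alpha+\beta).
\]
The factor of $R$ at $j\notin\Omega$ has degree $k_{j-1}k_j$. Thus, by
\eqref{codim},
\[
2\deg R\le\sum_{i=1}^n\bigl(2k_{i-1}k_i+h_i(k_{i-1}+k_i)\bigr)
=c(k)-\frac12\sum_{i=1}^n(k_i-k_{i-1})^2 .
\]
As $k_0=0$, the last sum is positive for $k\ne0$. By \S\ref{small},
$\pi_*\IC_Y\cong\IC_X$, and Step~2 proves the theorem. \qed

\begin{thebibliography}{AKM}

\bibitem[AKM]{AKM} P.~N.~Achar, M.~C.~Kulkarni and J.~P.~Matherne,
\emph{Combinatorics of Fourier transforms for type A quiver
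representations}, arXiv:1807.10217.

\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne,
\emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[FKS]{FKS} X.~Fang, D.~Kus and M.~Reineke, \emph{Two remarks on
decomposition numbers of standard modules for quantum affine
$\mathfrak{sl}_2$}, arXiv:2605.22571.

\bibitem[FR]{FR} X.~Fang and M.~Reineke, \emph{Local intersection
cohomology of varieties of complexes}, arXiv:2502.07688.

\bibitem[GM]{GM} M.~Goresky and R.~MacPherson, \emph{Intersection homology
II}, Invent. Math. \textbf{72} (1983), 77--129.

\bibitem[KS]{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds},
Grundlehren Math. Wiss. \textbf{292}, Springer, 1990.

\bibitem[Ke]{Ke} G.~Kempf, \emph{Images of homogeneous vector bundles and
varieties of complexes}, Bull. Amer. Math. Soc. \textbf{81} (1975),
900--901.

\bibitem[La]{La} G.~Laumon, \emph{Transformation de Fourier, constantes
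d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES
\textbf{65} (1987), 131--210.

\bibitem[Lu1]{Lu1} G.~Lusztig, \emph{Canonical bases arising from quantized
enveloping algebras}, J. Amer. Math. Soc. \textbf{3} (1990), 447--498.

\bibitem[Lu2]{Lu2} G.~Lusztig, \emph{Introduction to quantum groups},
Progr. Math. \textbf{110}, Birkh\"auser, 1993.

\bibitem[Xi]{Xi} N.~Xi, \emph{Canonical basis for type $A_3$},
Comm. Algebra \textbf{27} (1999), 5703--5710.

\bibitem[Ze]{Ze} A.~V.~Zelevinsky, \emph{Small resolutions of singularities
of Schubert varieties}, Funct. Anal. Appl. \textbf{17} (1983), 142--144.

\end{thebibliography}

\end{document}
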